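\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newenvironment{theorem}[1]{\medskip\par{\bf #1}\em}{\par\medskip}
\def\proof{{\bf Proof. }}
\DeclareMathOperator{\E}{\sf E}
\DeclareMathOperator{\PP}{\sf P}
\DeclareMathOperator{\sgn}{sgn}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{\bf\large\MakeUppercase{Exact constants in the normal approximation for sums of bounded independent random variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a sum of independent random variables, each of which varies in an interval of length $h$, and let $r$ be the signed square root of twice the Cram\'er rate function of $S$. We prove that
$$\Phi(r(x-h))\le \PP(S\le x)\le\Phi(r(x+h))\quad\text{for all real }x.$$
There is no remainder term and no further assumption on the summands, and the shift $h$ is optimal. In the upper bounds for the two tails the shift can be lowered to $h\ln 2$, which is again optimal. In particular, the median of $S$ differs from the mean by at most $h\ln2$. We also extend Tusn\'ady's inequality to all such sums. The proofs rest on a maximum principle with respect to the distributions of the summands.
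\end{abstract}

The starting point of this work is Tyurin's paper \cite{T}, which estimates the accuracy of the normal approximation by means of extremal problems for distributions and the zero bias transformation. There these tools are applied to one summand at a time, and the passage to the distribution function of the sum requires a smoothing inequality and a computer. We apply them to the distribution function of the sum itself.

For bounded summands this leads to an estimate with exact constants which holds in the central zone and in all zones of large deviations at once. Boundedness is essential. The constant in the classical Berry--Esseen inequality is neither determined nor improved here.

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent random variables (r.v.) with means $m_j$ and variances $\sigma_j^2$. We write
$$S:=\sum_{j=1}^nX_j,\qquad m:=\sum_{j=1}^n m_j,\qquad \sigma^2:=\sum_{j=1}^n\sigma_j^2>0,$$
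and let $N$ be a standard normal r.v. with distribution function $\Phi$. The Berry--Esseen inequality states that
\begin{equation}\label{BE}
\sup_x\Bigl|\PP(S\le x)-\Phi\Bigl(\frac{x-m}\sigma\Bigr)\Bigr|\le \frac C{\sigma^3}\sum_{j=1}^n\E|X_j-m_j|^3 .
\end{equation}
Esseen \cite{Es} showed that $C\ge 0.4097\ldots$ Tyurin \cite{T} obtained $C\le0.5606$, and $C\le 0.4785$ for identically distributed summands. Shevtsova \cite{Sh} lowered these bounds to $0.5583$ and $0.4690$. He and Cheng \cite{HC} proved that Esseen's constant is admissible for identically distributed summands when $n$ is extremely large.

Even with the exact constant, (\ref{BE}) would say little about probabilities smaller than its right-hand side. For these one turns to Cram\'er's theorem, which Feller \cite{Fe} extended to bounded summands with different distributions, or to the exponential inequalities of Bernstein, Bennett \cite{Be} and Hoeffding. The first is confined to a zone and has a remainder term. The exponential inequalities hold everywhere, but they are one-sided and lose a factor of the Gaussian tail. Talagrand \cite{Ta} restored this factor up to a constant, Bentkus \cite{Bk} obtained comparisons with binomial tails up to a constant, and Fan, Grama and Liu \cite{FGL} proved two-sided estimates in a zone.

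For the binomial law a definitive answer is known. Alfers and Dinges \cite{AD} enclosed its distribution function at an integer $k$ between the values of one explicit function at $k$ and $k+1$. A complete proof was given by Zubkov and Serov \cite{ZS}. Harremo\"es \cite{Ha} obtained inequalities of this type for several other classical families. These proofs use explicit formulae for the distributions, such as the beta integral. Our main result is that the same inequality, with the same shift, holds for every sum of bounded independent r.v.

Two more results on the binomial law turn out to be general. The median and the mean of a binomial or Poisson law differ by at most $\ln 2$ (Choi \cite{Ch}, Hamza \cite{Hm}); for sums of independent indicators the bound $1$ is due to Jogdeo and Samuels \cite{JS}. We prove the bound $\ln2$ for arbitrary independent summands with values in $[0,1]$. Next, Tusn\'ady's inequality (see \cite{BM,CP}) says that a symmetric binomial r.v. $S$ can be coupled with $N$ so that $|S-m-\sigma N|\le1+N^2/8$. For general summands, estimates of this form in a zone and with unspecified constants go back to Koml\'os, Major and Tusn\'ady \cite{KMT}. We obtain the bound $1+N^2/4$ for all summands with values in $[0,1]$, and the factor $1/4$ is exact.

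Several ideas in the proofs are borrowed. Optimizing over the laws of the summands and reducing to two-point laws is Hoeffding's method \cite{H1,H2}, developed in \cite{T}. Differentiation along an exponential family is the method of \cite{AD,ZS}, and the variance along such a family is used as in \cite{Ha}. Lemma 1 below is a pointwise estimate for the zero bias transformation of Goldstein and Reinert \cite{GR}; the sharp estimate in the mean metric is due to Goldstein \cite{G} and Tyurin \cite{T}. The new step is to give each summand its own exponential parameter. The distribution function of the sum then satisfies a differential inequality in these parameters, to which a maximum principle applies.

\section{Main notions and results}
From now on we assume that {\it each $X_j$ takes its values in a closed interval of length $h$}. The interval may depend on $j$. Define
$$K(t):=\ln\E e^{tS},\qquad I(x):=\sup_{t\in\mathbb R}\,(tx-K(t)),\qquad r(x):=\sgn(x-m)\sqrt{2I(x)}.$$
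Thus $e^{-I(x)}$ is the Chernoff bound, and $r$ is computed from the Laplace transforms of the individual summands. Let $[A,B]$ be the smallest interval containing the support of $S$. The function $r$ is nondecreasing. It is smooth on $(A,B)$, equals $-\infty$ for $x<A$ and equals $+\infty$ for $x>B$. We set $\Phi(-\infty)=0$ and $\Phi(+\infty)=1$. The linear part of $r$ at the point $m$ is the usual normalization $(x-m)/\sigma$.

\begin{theorem}{Theorem 1.} For every $x\in\mathbb R$
\begin{equation}\label{main}
\PP(S\le x-h)\le\Phi(r(x))\le\PP(S<x+h).
\end{equation}
In neither inequality can $h$ be replaced by $ch$ with an absolute constant $c<1$.
\end{theorem}

In other words, the function $\Phi(r(x))$ gives every quantile of $S$, however extreme, with an error not exceeding the range of one summand. For the binomial law and integers $0<x<n$, (\ref{main}) is the inequality of \cite{AD,ZS}.

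\begin{theorem}{Corollary 1.} If $h|x-m|+h^2<\sigma^2$, then
$$\bigl|\Phi^{-1}(\PP(S\le x))-r(x)\bigr|\le\frac h{\sqrt{\sigma^2-h|x-m|-h^2}}.$$
\end{theorem}

This is an explicit form of the Cram\'er--Feller theorem. The next two theorems show that the upper bounds for the tails need a smaller shift.

\begin{theorem}{Theorem 2.} We have
$$\PP(S\le m-h\ln2)\le\frac12,\qquad \PP(S\ge m+h\ln2)\le\frac12.$$
The constant $\ln 2$ cannot be lowered.
\end{theorem}

\begin{theorem}{Theorem 3.} The following inequalities hold:
\begin{align}
\PP(S\ge x+h\ln2)&\le1-\Phi(r(x))\le\PP(S>x-h), && x\ge m,\label{right}\\
\PP(S\le x-h\ln2)&\le\Phi(r(x))\le\PP(S<x+h), && x\le m.\label{left}
\end{align}
In each line both constants, $\ln2$ and $1$, are the best possible.
\end{theorem}

Since $r(x)\ne0$ for $x\ne m$, it follows that every median of $S$ lies within $h\ln2$ of $m$. Another consequence is that a comparison of exponential moments always yields a comparison of tails.

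\begin{theorem}{Corollary 2.} Let $T$ be a sum of independent r.v. with values in intervals of length $h'$, and let $\E e^{tS}\le\E e^{tT}$ for all $t\ge0$. Then
$$\PP(S\ge x+h\ln2)\le\PP(T>x-h'),\qquad x\ge\E T.$$
\end{theorem}

The last theorem involves only the mean and the variance.

\begin{theorem}{Theorem 4.} For every $u\ge0$
\begin{equation}\label{bern}
\PP\Bigl(S-m\ge\sigma u+h\Bigl(\ln2+\frac{u^2}6\Bigr)\Bigr)\le1-\Phi(u)\le
\PP\Bigl(S-m>\sigma u-h\Bigl(1+\frac{u^2}4\Bigr)\Bigr).
\end{equation}
The r.v. $S$ and $N$ can be defined on one probability space so that almost surely
\begin{equation}\label{tus}
|S-m-\sigma N|\le h\Bigl(1+\frac{N^2}4\Bigr).
\end{equation}
The factor $1/4$ in $(\ref{tus})$ cannot be lowered, even if the term $1$ is replaced by a larger constant.
\end{theorem}

\section{Proofs}
By scaling we take $h=1$. Passing from $S$ to $-S$ turns $r(x)$ into $-r(-x)$, so it suffices to prove one inequality of each symmetric pair. Let $K_j(t):=\ln\E e^{tX_j}$. Let $a_j$ and $b_j$ be the distances from $m_j$ to the left and right ends of the support of $X_j$. Thus $a_j+b_j\le1$. Some of the summands may be degenerate.

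The {\it tilt} by a vector $(t_1,\ldots,t_n)$ replaces the law of each $X_j$ by
$$e^{t_jx-K_j(t_j)}\PP(X_j\in dx)$$
and keeps the summands independent. It does not change the supports. The tilted summand has mean $K_j'(t_j)$ and variance $K_j''(t_j)$. Every characteristic of the collection $X_1,\ldots,X_n$ becomes a function of $(t_1,\ldots,t_n)$. We write $\partial_j$ for the derivative in $t_j$ and put $\partial:=\partial_1+\ldots+\partial_n$. For a bounded function $f$
\begin{equation}\label{der}
\partial_j\E f(S)=\E(X_j-m_j)f(S),\qquad \partial^2\E f(S)=\E\bigl((S-m)^2-\sigma^2\bigr)f(S).
\end{equation}

A tilted summand differs from its mean by at most $1$, so $|K'''|\le K''$. Integration gives $\sigma^2e^{-|t|}\le K''(t)\le\sigma^2e^{|t|}$ and
\begin{gather}
K''(t)\ge\sigma^2-|K'(t)-m|,\label{var}\\
L(-|t|)\le K(t)-mt\le L(|t|),\quad\text{where}\quad L(t):=\sigma^2(e^t-1-t).\label{bennett}
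\end{gather}

\begin{theorem}{Lemma 1.} Fix $z\in\mathbb R$ and let $F:=\PP(S\le z)$. Then
$$\partial^2F\ge(z-m)\,\partial F+\sum_{j=1}^nb_j\,\partial_jF.$$
\end{theorem}
\proof Put $f(s):=\min(s-z,0)$. By (\ref{der}),
\begin{equation}\label{zb}
\partial^2F-(z-m)\partial F=\E(S-m)f(S)-\sigma^2F=\sum_{j=1}^n\bigl(\E(X_j-m_j)f(S)-\sigma_j^2F\bigr).
\end{equation}
(This quantity equals $\sigma^2(\PP(S^*\le z)-\PP(S\le z))$, where $S^*-m$ is the zero bias transform of $S-m$.)

Fix $j$, write $X:=X_j-m_j$, and let $Y$ be an independent copy of $X$. Put
$$G(x):=\PP(S-X+x\le z),\qquad H(x):=\E f(S-X+x).$$
The function $G$ is nonincreasing, $\E G(X)=F$, and $H$ is a primitive of $G$. Hence $H(x)-H(y)\ge(x-y)G(x)$ for $x>y$. Since $(X,Y)$ and $(Y,X)$ have the same law,
$$\E Xg(X)=\E(X-Y)_+\bigl(g(X)-g(Y)\bigr)$$
for every locally bounded measurable $g$. Taking $g=H$, we get
$$\E Xf(S)=\E XH(X)\ge\E(X-Y)_+(X-Y)G(X).$$
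By the same symmetry,
$$\sigma_j^2F=\E Y(Y-X)G(X)=\E(X-Y)_+\bigl(XG(Y)-YG(X)\bigr).$$
Therefore the $j$th term in (\ref{zb}) is at least
$$\E(X-Y)_+X\bigl(G(X)-G(Y)\bigr)\ge b_j\E(X-Y)_+\bigl(G(X)-G(Y)\bigr)=b_j\E XG(X).$$
Here we used that $X\le b_j$ and that $G(X)\le G(Y)$ when $X>Y$. Finally, $\E XG(X)=\partial_jF$ by (\ref{der}). $\square$

\medskip
Now fix $y\in(A,B)$ and regard $R:=r(y)$ as a function of the tilt. Let $\theta$ be the root of the equation $K'(\theta)=y$. Then $R^2/2=\theta y-K(\theta)=\int_0^\theta sK''(s)\,ds$, so
\begin{equation}\label{R}
R=\theta\Bigl(2\int_0^1uK''(u\theta)\,du\Bigr)^{1/2}.
\end{equation}
A tilt replaces $K(s)$ by $\sum_j(K_j(t_j+s)-K_j(t_j))$. By the implicit function theorem and (\ref{R}), both $\theta$ and $R$ are smooth functions of the tilt, also where $\theta=0$. The tilt by $(s,\ldots,s)$ replaces $\theta$ by $\theta-s$. Hence an identity or a nonstrict inequality between continuous characteristics that holds for $\theta\ne0$ holds for $\theta=0$ as well.

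Put
$$d_j:=K_j'(\theta)-m_j=\theta\int_0^1K_j''(u\theta)\,du,\qquad d:=\sum_{j=1}^nd_j=y-m.$$
We differentiate $R^2/2=\theta y-K(\theta)$. The terms containing $\partial_j\theta$ cancel, and we obtain $R\,\partial_jR=-d_j$. Consequently,
$$\partial_jR=-\int_0^1K_j''(u\theta)\,du\cdot\Bigl(2\int_0^1uK''(u\theta)\,du\Bigr)^{-1/2}.$$
In particular $\partial R<0$, and we may define
$$w_j:=\frac{\partial_jR}{\partial R}\ge0,\qquad\gamma:=-\frac{\partial^2R}{\partial R}.$$
The weights $w_j$ add up to $1$. From $R\,\partial R=-d$ and $\partial m=\sigma^2$ we find $(\partial R)^2+R\,\partial^2R=\sigma^2$. Thus for $\theta\neq0$
\begin{equation}\label{gamma}
w_j=\frac{d_j}d,\qquad\gamma=\frac1d\Bigl(\sigma^2-\frac{d^2}{2I(y)}\Bigr).
\end{equation}

\begin{theorem}{Lemma 2.} We have $\gamma\le\sum_jw_ja_j$.
\end{theorem}
\proof We may assume that $\theta\ne0$ and omit the degenerate summands. Translating the summands and $y$, we may also assume that the support of each $X_j$ starts at $0$. Then $a_j=m_j$. We claim that
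\begin{equation}\label{vj}
K_j''(s)-K_j''(t)\le K_j'(s)\bigl(K_j'(t)-K_j'(s)\bigr),\qquad s\le t.
\end{equation}
Let $\mu(t):=K_j'(t)>0$ and $\beta(t):=\E X_j^2e^{tX_j}/\E X_je^{tX_j}$. These are the means of the tilts of the law of $X_j$ and of its size-biased law, so both functions are nondecreasing. Moreover, $K_j''=\mu(\beta-\mu)\ge0$. Hence
$$K_j''(t)\ge\mu(s)\bigl(\beta(t)-\mu(t)\bigr)\ge\mu(s)\bigl(\beta(s)-\mu(t)\bigr)=K_j''(s)-\mu(s)\bigl(\mu(t)-\mu(s)\bigr),$$
which is (\ref{vj}).

Next,
$$I(y)=\int_0^\theta(y-K'(s))\,ds,\qquad\frac{d^2}2=\int_0^\theta(y-K'(s))K''(s)\,ds.$$
By the mean value theorem, $d^2/(2I(y))=K''(s)$ for some $s$ between $0$ and $\theta$. So $\gamma=(K''(0)-K''(s))/d$. If $\theta>0$, then (\ref{vj}) gives
$$K_j''(0)-K_j''(s)\le m_j(K_j'(s)-m_j)\le m_jd_j.$$
If $\theta<0$, it gives
$$K_j''(s)-K_j''(0)\le K_j'(s)(m_j-K_j'(s))\le m_j|d_j|.$$
In both cases it remains to sum over $j$ and divide by $|d|$. $\square$

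\begin{theorem}{Lemma 3.} Let $y\in(A,B)$. If $\PP(S\le z)-\Phi(r(y))$, as a function of the tilt, has a local maximum at the origin, then
$$y-z\le\gamma+\sum_{j=1}^nw_jb_j.$$
\end{theorem}
\proof Write $F:=\PP(S\le z)$ and $J:=\Phi(R)$. Then $\partial J=\Phi'(R)\,\partial R<0$, $\partial_jJ=w_j\,\partial J$ and
$$\partial^2J=\Phi'(R)\bigl(\partial^2R-R(\partial R)^2\bigr)=(y-m-\gamma)\,\partial J.$$
At a local maximum $\partial_jF=\partial_jJ$ for all $j$, and $\partial^2F\le\partial^2J$. So Lemma 1 yields
$$\Bigl(z-m+\sum_jw_jb_j\Bigr)\partial J\le(y-m-\gamma)\,\partial J.$$
Division by the negative number $\partial J$ completes the proof. $\square$

\medskip
For finite sets $E_1,\ldots,E_n\subset\mathbb R$ let $\mathcal P$ be the set of all collections of $n$ laws such that the $j$th law is concentrated on $E_j$. It is a product of simplices, so it is compact. It is also invariant under tilts. The definition of $r$ makes sense on all of $\mathcal P$, including the points where $S$ is constant.

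\begin{theorem}{Lemma 4.} If $y\notin E_1+\ldots+E_n$, then $\Phi(r(y))$ is continuous on $\mathcal P$.
\end{theorem}
\proof The function $e^{-I(y)}=\inf_t\E e^{t(S-y)}$ is nonnegative and upper semicontinuous on $\mathcal P$. At a point where $S$ lies on one side of $y$, it vanishes and is therefore continuous. Near a point where $S$ has mass on both sides of $y$, the infimum may be restricted to a fixed bounded interval of $t$, which again gives continuity. Finally, $\sgn(y-m)$ is locally constant wherever $I(y)\ne0$. $\square$

\medskip
{\bf Proof of Theorem 1.} We may assume that all $X_j$ take values in $[0,1]$. Fix $k\in\mathbb N$ and let $E_j=\{0,1/k,\ldots,1\}$. Let $y$ be irrational and $z<y-1$. We show first that
\begin{equation}\label{simple}
\PP(S\le z)\le\Phi(r(y))\quad\text{on }\mathcal P.
\end{equation}
Otherwise, by Lemma 4, the difference of the two sides attains a positive maximum on $\mathcal P$. At the maximum point $\PP(S\le z)>0$ and $r(y)<\infty$. Hence $S$ has mass on both sides of $y$. Lemmas 3 and 2 give
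$$y-z\le\sum_jw_j(a_j+b_j)\le1,$$
a contradiction.

We pass to the first inequality in (\ref{main}) for arbitrary summands. It is trivial for $x\le A$ and for $x>B$. For $x=B$ it follows from $1-\Phi(r(B))\le e^{-I(B)}=\PP(S=B)$. So let $A<x<B$.

By Jensen's inequality,
\begin{equation}\label{pm}
r=\sqrt{2I_+}-\sqrt{2I_-},\quad\text{where}\quad I_\pm(x):=\sup_{\pm t\ge0}(tx-K(t)),
\end{equation}
and at each point at most one of $I_+$, $I_-$ is nonzero. It follows that $r$ can only decrease when $S$ is replaced by a larger r.v. Let $S':=\sum_j\lfloor kX_j\rfloor/k$ and let $r_k$ be the corresponding function. Then $S-n/k\le S'\le S$. For an irrational $y>x$, (\ref{simple}) gives
$$\PP(S\le x-1)\le\PP(S'\le x-1)\le\Phi(r_k(y))\le\Phi(r(y+n/k)).$$
Letting $k\to\infty$ and $y\downarrow x$, we obtain the first inequality in (\ref{main}). The second follows by symmetry.

To prove optimality, let $0<c<1$, $n=1$ and $\PP(X_1=1)=p=1-\PP(X_1=0)$, where $p\to0$. Then $I(c)=c\ln(1/p)+O(1)$, and for small $p$
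\begin{equation}\label{ex}
1-\Phi(r(c))=p^{\,c+o(1)}>p=\PP(S>0).
\end{equation}
So the first inequality with the shift $c$ fails at $x=c$. $\square$

\medskip
{\bf Proof of Corollary 1.} Since $\sigma_j^2\le a_jb_j\le\min(a_j,b_j)$, every $y$ with $|y-m|<\sigma^2$ belongs to $(A,B)$. We have $I'(y)=\theta$, so (\ref{R}) and (\ref{var}) give
$$r'(y)=\Bigl(2\int_0^1uK''(u\theta)\,du\Bigr)^{-1/2}\le(\sigma^2-|y-m|)^{-1/2}.$$
By Theorem 1, $\Phi^{-1}(\PP(S\le x))$ lies between $r(x-1)$ and $r(x+1)$. The assertion follows. $\square$

\begin{theorem}{Lemma 5.} Let $X$ take values in a closed bounded interval and let $g$ be continuous and strictly monotone on it. Then the law of $X$ is a mixture of laws on this interval, each of which has at most two support points and gives $g$ the mean $\E g(X)$.
\end{theorem}
\proof This is a standard fact. Let $\nu$ be the law of $W:=g(X)-\E g(X)$, and assume that $W$ is nondegenerate. With $e_s$ denoting the unit mass at $s$,
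$$\nu=\nu(\{0\})\,e_0+\frac1{\E W_+}\iint_{s<0<t}(t\,e_s-s\,e_t)\,\nu(ds)\,\nu(dt).$$
Each measure under the integral is a multiple of a centered two-point law. It remains to return from $W$ to $X$. $\square$

\medskip
We also need one known result. Let $M(\alpha)$ be the median of the law with density $s^{\alpha-1}e^{-s}/\Gamma(\alpha)$, $s>0$.

\begin{theorem}{Lemma 6 {\rm(Berg and Pedersen \cite{BP})}.} For all $\alpha>0$ we have $0<M'(\alpha)<1$. In particular, since $M(1)=\ln2$, we have $M(\alpha)\le\alpha-1+\ln2$ for $\alpha\ge1$.
\end{theorem}

{\bf Proof of Theorem 2.} Put $\delta:=\ln2$. By Lemma 5 with $g(x)=x$, it suffices to consider $X_j=h_j\xi_j$, where $0<h_j\le1$ and $\PP(\xi_j=1)=p_j$, $\PP(\xi_j=0)=q_j=1-p_j$. Keep the $h_j$ and $m=\sum_jh_jp_j$ fixed, and choose $(p_1,\ldots,p_n)\in[0,1]^n$ so as to maximize $F:=\PP(S\le m-\delta)$. We may assume that $F>0$, so that $S$ is not constant. Discard the constant summands and center the others. Now $m=0$, $F=\PP(S\le-\delta)$ and $0<p_j<1$ for all $j$.

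Let $C_j$ be the event $\{\xi_j=0,\ -\delta-h_j<S\le-\delta\}$. The derivative of $F$ with respect to $p_j$ equals $-\PP(C_j)/q_j$ (the Margulis--Russo formula). By the Lagrange multiplier rule there is $\omega\ge0$ such that
\begin{equation}\label{lag}
\PP(C_j)=\omega h_jq_j\quad\text{for all }j.
\end{equation}

Let $\PP_t$ correspond to the tilt by $(t,\ldots,t)$, and put $p_j(t):=\PP_t(\xi_j=1)$. Then $p_j'(t)=h_jp_j(t)(1-p_j(t))$, so
$$v(t):=-\frac d{dt}\PP_t(S\le-\delta)=\sum_jh_jp_j(t)\PP_t(C_j).$$
The least value of $S$ is at most $-\delta$ and the greatest is positive. Hence $\PP_t(S\le-\delta)$ tends to $1$ as $t\to-\infty$ and to $0$ as $t\to+\infty$, and
\begin{equation}\label{int}
F=\int_0^\infty v(t)\,dt,\qquad1-F=\int_{-\infty}^0v(t)\,dt.
\end{equation}

On $C_j$ the density $e^{tS-K(t)}$ of $\PP_t$ is at most $e^{-\delta t-K(t)}$ if $t>0$, and at least this value if $t<0$. Also
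$$K_j'(t)=h_j(p_j(t)-p_j)=h_jq_jp_j(t)(1-e^{-h_jt}),$$
and all these numbers have the sign of $t$. Together with (\ref{lag}), this gives for $t>0$
\begin{equation}\label{v}
v(t)\le\omega e^{-\delta t-K(t)}\sum_j\frac{h_j|K_j'(t)|}{|1-e^{-h_jt}|}\le\omega g(t)|K'(t)|e^{-K(t)},\qquad g(t):=\frac{e^{-\delta t}}{|1-e^{-t}|}.
\end{equation}
For $t<0$ both inequalities are reversed. The second one holds because $s/|1-e^{-st}|$ increases in $s>0$ when $t>0$ and decreases when $t<0$.

Since $0<\delta<1$, the function $g$ decreases with $|t|$ on each half-line. Each of the functions $K$ and $L$ maps each half-line monotonically onto $[0,\infty)$. Substituting $u=K(t)$ in (\ref{int}) and (\ref{v}), we get
$$F\le\omega\int_0^\infty g(K_+^{-1}(u))e^{-u}du,\qquad1-F\ge\omega\int_0^\infty g(K_-^{-1}(u))e^{-u}du,$$
where the subscript indicates the positive or the negative branch of the inverse function. By (\ref{bennett}), $K\le L$ on the positive half-line and $K\ge L$ on the negative one. Hence $K_+^{-1}\ge L_+^{-1}$ and $|K_-^{-1}|\le|L_-^{-1}|$, so both estimates remain true with $L$ in place of $K$. We now substitute $u=L(t)$ and use $g(t)|L'(t)|=\sigma^2e^{(1-\delta)t}$. The result is
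\begin{equation}\label{two}
F\le\omega\sigma^2\int_0^\infty e^{(1-\delta)t-L(t)}dt,\qquad1-F\ge\omega\sigma^2\int_{-\infty}^0e^{(1-\delta)t-L(t)}dt.
\end{equation}
There are two cases.

\noindent A. $\sigma^2\ge\delta$. Put $\alpha:=\sigma^2+1-\delta\ge1$ and $s=\sigma^2e^t$. Up to a common factor, the two integrals in (\ref{two}) are the integrals of $s^{\alpha-1}e^{-s}$ over $(\sigma^2,\infty)$ and over $(0,\sigma^2)$. By Lemma 6, $M(\alpha)\le\sigma^2$. So the first integral does not exceed the second, and $F\le1-F$.

\noindent B. $\sigma^2<\delta$. By (\ref{lag}) and (\ref{der}),
$$\omega\sigma^2=v(0)=-\E S\,{\bf1}\{S\le-\delta\}\ge\delta F.$$
Since $L(t)\le\delta(e^t-1-t)$, the second inequality in (\ref{two}) gives
$$1-F\ge\delta F\int_{-\infty}^0e^te^{\delta(1-e^t)}dt=(e^\delta-1)F=F.$$

In both cases $F\le1/2$. Finally, let $0<c<\ln2$ and let $S$ be binomial with parameters $n$ and $c/n$. Then $\PP(S\le m-c)=(1-c/n)^n\to e^{-c}>1/2$. $\square$

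\medskip
{\bf Proof of Theorem 3.} The second inequalities in (\ref{right}) and (\ref{left}) are contained in Theorem 1. The optimality of the constants follows from (\ref{ex}) and Theorem 2. It remains to prove that
\begin{equation}\label{goal}
\PP(S\le x-\ln2)\le\Phi(r(x)),\qquad x\le m.
\end{equation}
For $x=m$ this is Theorem 2, and for $x\le A$ it is trivial.

Let $A<x<m$, and let $t<0$ be the root of $K'(t)=x$. Apply Lemma 5 with $g(s)=e^{ts}$ to every summand. For each collection in the resulting mixture the number $tx-K(t)>0$ is the same as before. By (\ref{pm}), its value of $r(x)$ is at most the original one. In particular this value is negative, so the mean of the new sum exceeds $x$. Hence it suffices to prove (\ref{goal}) for summands with at most two values. After a translation they are concentrated on sets $E_j=\{0,h_j\}$ with $0<h_j\le1$. Since $r$ is continuous on $(A,B)$, we may also assume that $x\notin E_1+\ldots+E_n$.

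Put $y:=x$ and $z:=x-\ln2$, and suppose that (\ref{goal}) fails. By Lemma 4, $\PP(S\le z)-\Phi(r(y))$ attains a positive maximum on the compact part of $\mathcal P$ where $m\ge y$. By Theorem 2, $m\ne y$ at the maximum point. So there $A<y<m$ and $\theta<0$, and all small tilts are admissible. Lemma 3 and (\ref{gamma}) give
$$|d|\ln2\le\sum_jb_j|d_j|-\sigma^2+\frac{d^2}{2I(y)}.$$
We omit the degenerate summands, which contribute nothing here. We have $I(y)=\sum_jI_j$, where $I_j:=\theta K_j'(\theta)-K_j(\theta)>0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|d|\ln2\le\sum_j\Bigl(b_j|d_j|-\sigma_j^2+\frac{d_j^2}{2I_j}\Bigr).
\end{equation}

Fix $j$. Let $p:=\PP(X_j=h_j)$, and let $u<p$ be the same probability after the tilt by $\theta$. Then $b_j=h_j(1-p)$, $|d_j|=h_j(p-u)$ and $\sigma_j^2=h_j^2p(1-p)$. The function $1/(v(1-v))$ is convex on $(0,1)$, so Jensen's inequality gives
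$$I_j=u\ln\frac up+(1-u)\ln\frac{1-u}{1-p}=\int_u^p\frac{v-u}{v(1-v)}\,dv\ge\frac{(p-u)^2}{2s(1-s)},\qquad s:=\frac{u+2p}3.$$
Since $s\ge(u+p)/2$, we have $s^2\ge pu$. Therefore the $j$th term in (\ref{cs}) does not exceed
$$h_j^2\bigl(s(1-s)-u(1-p)\bigr)\le h_j^2(s-u)=\frac23h_j|d_j|\le\frac23|d_j|.$$
Thus (\ref{cs}) implies $\ln2\le2/3$, which is false. $\square$

\medskip
{\bf Proof of Corollary 2.} Let $r_T$ be the function $r$ for the sum $T$. The hypothesis implies $m\le\E T\le x$. By (\ref{pm}), it also implies $r(x)\ge r_T(x)$. Applying Theorem 3 to $S$ and Theorem 1 to $T$, we get
$$\PP(S\ge x+h\ln2)\le1-\Phi(r(x))\le1-\Phi(r_T(x))\le\PP(T>x-h').\quad\square$$

{\bf Proof of Theorem 4.} Assume that $m=0$. For $0\le t<3$ we have $L(t)\le\sigma^2t^2/(2-2t/3)$. Taking $t=u/(\sigma+u/3)$ and using (\ref{bennett}), we find
$$I(\sigma u+u^2/6)\ge t(\sigma u+u^2/6)-\frac{\sigma^2t^2}{2-2t/3}=\frac{u^2}2.$$
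So $r(\sigma u+u^2/6)\ge u$, and the first inequality in (\ref{bern}) follows from (\ref{right}).

For $t\ge0$ we have $e^{-t}\ge(2-t)/(2+t)$. Hence, by (\ref{bennett}),
$$K(t)\ge L(-t)\ge\frac{\sigma^2t^2}{2+t}\ge t\sigma u-\frac{(2+t)u^2}4.$$
This means that $I_+(\sigma u-u^2/4)\le u^2/2$. By (\ref{pm}), $r(\sigma u-u^2/4)\le u$, and the second inequality in (\ref{bern}) follows from Theorem 1.

Applying (\ref{bern}) to $S$ and to $-S$, we see that for all real $u$
$$\PP(S\le\sigma u-1-u^2/4)\le\Phi(u)\le\PP(S\le\sigma u+1+u^2/4).$$
Let $Q(u):=\inf\{x:\PP(S\le x)\ge\Phi(u)\}$. Then $|Q(u)-\sigma u|\le1+u^2/4$ at every continuity point of the monotone function $Q$. Since $Q(N)$ has the law of $S$, this proves (\ref{tus}).

Finally, suppose that every binomial $S$ can be coupled with $N$ so that $|S-m-\sigma N|\le c_0+cN^2$. Since $S\ge0$, we get $-m-\sigma u\le c_0+cu^2$ for all real $u$. The choice $u=-2\sigma$ gives $2\sigma^2-m\le c_0+4c\sigma^2$. Take the success probability $n^{-1/2}$ and let $n\to\infty$. Then $\sigma\to\infty$ and $m/\sigma^2\to1$, so $c\ge1/4$. $\square$

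\end{document}
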